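\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Reduction of divisors and all superintegrable Hamiltonians of the classical $GL(N)$ magnetic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsiganov used Abel's reduction of divisors to find two superintegrable Hamiltonians of the classical $GL(3)$ magnetic chain. We carry out this reduction for every $N$ and prove a converse. A meromorphic function of the spectral invariants has first integrals beyond these invariants and the conserved components of the total spin if and only if it depends only on $N-1$ Cartan charges. For every such function, superintegrable or not, we find the exact number of independent meromorphic first integrals. The classification holds under explicit conditions on the parameters. They cover every invertible diagonal twist with generic orbits, including the periodic chain, and all types of semisimple orbits with a general twist.
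\end{abstract}

\section{Introduction}
An integrable system with $n$ degrees of freedom is superintegrable, or degenerate in the sense of Nekhoroshev \cite{neh72}, when its Hamiltonian has more than $n$ independent first integrals. To prove this property it is enough to exhibit the integrals. To list all the superintegrable members of a commutative family, one also has to show that no other integrals exist. We solve both problems for the classical $GL(N)$ magnetic chain, $N\geq2$.

The phase space is a product $\mathcal M=\mathcal O_1\times\cdots\times\mathcal O_M$ of conjugacy classes of non-scalar diagonalizable complex $N\times N$ matrices $S_1,\ldots,S_M$. Its dimension is denoted by $2n$. The Lie--Poisson bracket and the flow of a function $\varphi$ are
\[
\{\varphi,\psi\}=\sum_m\tr\bigl(S_m[\nabla_m\varphi,\nabla_m\psi]\bigr),\qquad \dot S_m=[S_m,\nabla_m\varphi].
\]
For an invertible twist $Z=\mathrm{diag}(z_1,\ldots,z_N)$ the Lax matrix is
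\begin{equation}\label{lax}
L(x)=Z\,\ell_M(x)\cdots\ell_1(x),\qquad \ell_m(x)=x-S_m ,
\end{equation}
where the inhomogeneities are absorbed into the traces of $S_m$. The spectral curve is
\begin{equation}\label{curve}
f(x,y)=\det(y-L(x))=y^N+\sum_{k=1}^N(-1)^kt_k(x)\,y^{N-k}=0 .
\end{equation}
The polynomial $t_N=d(x)$ is the same at all points of $\mathcal M$. The free coefficients $h$ of the other $t_k$ are in involution \cite{skl92,skl95}.

These coefficients also commute with the conserved part $Q$ of the total spin,
\[
Q_{ij}=\sum_m(S_m)_{ij}\quad\mbox{if } z_i=z_j,\qquad Q_{ij}=0\quad\mbox{otherwise}.
\]
We call the eigenvalues $J_1,\ldots,J_N$ of $Q$ the Cartan charges. Their sum is constant. They are functions of $h$, because the roots of (\ref{curve}) behave at infinity as
\begin{equation}\label{inf}
y_i=z_ix^M\bigl(1-J_i/x+o(1/x)\bigr).
\end{equation}
Let $\rho$ be the number of pairs $i<j$ with $z_i=z_j$. If $\rho=0$, then $J_i=Q_{ii}$, and $J_1,\ldots,J_{N-1}$ are related by an invertible affine map to the coefficients of $x^{kM-1}$ in $t_k$, $k<N$.

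For $N=3$, $\rho=0$ and generic orbits, Tsiganov \cite{ts20a} reduced Sklyanin's divisor of degree $n$ in two rounds to a divisor of degree $g=n-2$, the genus of the curve. He concluded that the two coefficients just mentioned have $n+g$ first integrals. The case of general $N$ is announced in \cite{ts20a} without proof. That paper does not ask whether other Hamiltonians are superintegrable, or whether the list of integrals is complete.

By a \emph{Hamiltonian of the chain} we mean a function $F(h)$ whose differential is single-valued and meromorphic on the whole space of coefficients $h$. Polynomials, rational functions and their logarithms are examples. Our main result, Proposition \ref{main}, is the following alternative.
\begin{itemize}
\item If $F$ is not a function of the Cartan charges, it has exactly $n+\rho$ independent meromorphic first integrals. All of them are functionally dependent on $h$ and $Q$.
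\item If $F=F(J_1,\ldots,J_{N-1})$, it has exactly $2n-r$ of them. Here $r\leq N-1$ is the dimension of the span of the functions $\partial F/\partial J_i$ over $\mathbb Q$.
\end{itemize}
For $\rho=0$ the number of integrals is therefore either $n$ or at least $n+g=2n-N+1$. The hypotheses are stated in Section 2. They hold in each of the following cases:
\begin{itemize}
\item[(a)] any $Z$, any inhomogeneities and generic orbits, if $M\geq2$ or $\rho=0$;
\item[(b)] any orbits with pairwise disjoint spectra, $M\geq2$, and generic $Z$;
\item[(c)] $M\geq 2$ copies of any one orbit, and $Z$ outside a countable union of hypersurfaces.
\end{itemize}
Case (a) contains the setting of \cite{ts20a} and the periodic chain $Z=1$.

\subsection{First integrals and spectral curves}
Variables of separation for the chain were found by Sklyanin \cite{skl92,skl95}, Scott \cite{scott} and Gekhtman \cite{gek}. Adams, Harnad and Hurtubise \cite{ahh} moved $N-1$ points of the divisor to infinity for systems on loop algebras. Gavrilov \cite{gav} identified the level sets of such systems with open parts of generalized Jacobians; see also \cite{bf,sz}. These works explain the special role of the Cartan charges, which generate the action of a torus. Section 3 combines these ideas with the algorithm of \cite{ts20a}, and it is the easier part of the paper.

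Reduction of divisors was applied to other systems in \cite{ts20b,ts21}. Vuk \cite{vuk} related superintegrability of the Neumann system to reducibility of its spectral curve. We know of no earlier determination of the first integrals of all Hamiltonians of the magnetic chain.

Our upper bound comes from a totally reducible nodal spectral curve. Izosimov \cite{izo} showed that nodal curves correspond to non-degenerate singular points of integrable systems on matrix polynomials. Logarithmic singularities of action variables were used to study frequencies by Kn\"orrer \cite{kno} and Zung \cite{zung}, and Picard--Lefschetz theory was applied to spectral curves by Audin \cite{audin}. We also use the factorization method \cite{sts} and two theorems of Deligne \cite{del}. The passage to the Zariski closure of the monodromy group allows us to treat all Hamiltonians $F$ at once.

\section{Spectral curves for $GL(N)$ magnetic chain}
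Number the eigenvalues of $S_m$, with repetitions, as $\lambda_{m,1},\ldots,\lambda_{m,N}$. Let $S^0\in\mathcal M$ be the point where $S_m=\mathrm{diag}(\lambda_{m,1},\ldots,\lambda_{m,N})$ for all $m$. At this point $L$ is diagonal, with entries
\[
p_i(x)=z_i\prod_m(x-\lambda_{m,i}).
\]
For $i\neq j$ put
\[
A_{ij}=\{m:\lambda_{m,i}\neq\lambda_{m,j}\},\qquad \alpha_{ij}=\prod_{m\in A_{ij}}(x-\lambda_{m,i}),\qquad q_{ij}=z_i\alpha_{ij}-z_j\alpha_{ji}.
\]
Then $p_i-p_j$ equals $q_{ij}$ times a factor of $d$. Since $\sum_{i<j}|A_{ij}|=n$, the polynomial $q=\prod_{i<j}q_{ij}$ has degree at most $s=n-\rho$. We assume that the numbering can be chosen so that
\begin{itemize}
\item[(A)] $q$ has degree $s$, its zeros are simple, and none of them is a zero of $d$.
\end{itemize}
In particular, $\alpha_{ij}$ and $\alpha_{ji}$ are coprime. Let $\Gamma$ be the graph on the vertices $1,\ldots,N$ with one edge $e=(i,j)$, $i<j$, for each zero $x_e$ of $q_{ij}$. We also assume one of two conditions:
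\begin{itemize}
\item[(B)] $\Gamma$ is connected and stays connected after the removal of any one vertex;
\item[(B$'$)] $M\geq2$, the eigenvalues at every site are $\lambda,\lambda',\ldots,\lambda'$ in this order, the $z_i$ are distinct, and $z_j/z_k$ is transcendental for $2\leq j<k\leq N$.
\end{itemize}

Let us check the cases listed in the Introduction. For (a), first take $\lambda_{m,i}=\lambda_i$ with distinct $\lambda_i$. The zeros of $q_{ij}$ are $(\lambda_i-\zeta\lambda_j)/(1-\zeta)$, where $\zeta^M=z_j/z_i$ and $\zeta\neq1$. These linear forms differ from each other and from all $\lambda_k$, so (A) holds for generic $\lambda_i$. Among orbits with simple spectra, (A) is Zariski open and invariant under affine changes of $x$. Hence we may take $\sum\lambda_i=0$, and (A) holds for $\lambda_{m,i}=R\lambda_i+c_m$ with any given $c_m$ and large $R$. All pairs of vertices are joined, so (B) holds.

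In cases (b) and (c), the latter with the same numbering at all sites, $\alpha_{ij}$ and $\alpha_{ji}$ are coprime. The zeros of $q_{ij}$ solve $\alpha_{ij}/\alpha_{ji}=z_j/z_i$, and the ratios for two different pairs $\{i,j\}$ vary independently. So (A) holds for generic $Z$. Each site contributes a complete multipartite graph to $\Gamma$. This graph satisfies (B) unless it is a star, which happens when an eigenvalue has multiplicity $N-1\geq2$. If all sites give stars, in case (b) we choose different centres at two sites, and in case (c) we use (B$'$).

\subsection{Deformations of the nodal curve}
Let $\mu_m(\lambda)$ be the multiplicity of $\lambda$ in the spectrum of $S_m$. Diagonalizing each factor of (\ref{lax}), we see that $t_k=\tr\wedge^kL$ is divisible by
\[
d_k(x)=\prod_m\prod_\lambda(x-\lambda)^{\max(0,\,\mu_m(\lambda)-N+k)} .
\]
Let $\mathcal B$ be the affine space of all polynomials of the form (\ref{curve}) such that
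\begin{itemize}
\item $t_N=d$, $\deg t_k\leq kM$, and $d_k$ divides $t_k$;
\item $\hat f(u,w)=u^{NM}f(1/u,w/u^M)$ equals $\prod(w-z_i)$ at $u=0$, and it vanishes at each point $(0,z)$ to order at least the multiplicity of $z$ in $Z$.
\end{itemize}
Spectral curves have the second property because, for them, $\hat f$ is a determinant whose rows with $z_i=z$ vanish at $(0,z)$. From now on $h$ denotes affine coordinates on $\mathcal B$. Let $b_0\in\mathcal B$ be the polynomial $\prod(y-p_i)$.

Choose small disjoint discs $\Delta_e$ around the points $x_e$, and further discs around the zeros of $d$ and around $\infty$. We claim that for $b$ close to $b_0$ the roots $y_i(x)$ are single-valued outside the discs $\Delta_e$, and that $y_i/p_i$ is holomorphic and close to $1$ there, with value $1$ at $\infty$. Outside all the discs this follows from the implicit function theorem.

Let $\lambda$ be a zero of $d$. The sets $\Sigma_i=\{m:\lambda_{m,i}=\lambda\}$ are nested, since otherwise some $\alpha_{ij}$ and $\alpha_{ji}$ would both vanish at $\lambda$. Renumber them for the moment in increasing order and put $r_i=|\Sigma_i|$. The site $m$ lies in the last $\mu_m(\lambda)$ sets, so $\mathrm{ord}_\lambda\, d_k=r_1+\cdots+r_k$. If $v_1\leq\cdots\leq v_N$ are the orders of the Puiseux roots of $f$ at $\lambda$, the Newton polygon gives $v_1+\cdots+v_k\geq r_1+\cdots+r_k$. Hence the order of the discriminant of $f$ at $\lambda$ is at least
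\[
2\sum_{k<N}(v_1+\cdots+v_k)\ \geq\ 2\sum_{i<j}\min(r_i,r_j).
\]
By (A), the right-hand side is the exact order at $b_0$. By Rouch\'e's theorem the discriminant has no other zeros in the disc when $b$ is close to $b_0$. The roots are single-valued on the boundary circle, so they are holomorphic in the disc. The root $y_i$ has $r_i$ zeros there, and all of them lie at $\lambda$ because $\prod y_i=d$.

At infinity the roots of $\hat f$ are $z_i+O(u)$. The discriminant of $\hat f$ thus has order at least $2\rho$ at $u=0$, with equality at $b_0$ because $\deg q=s$. The same argument applies, and the claim follows from the maximum principle.

\subsection{Action variables}
For an edge $e=(i,j)$ define a holomorphic function near $b_0$ by
\begin{equation}\label{act}
I_e=\frac1{2\pi\ii}\oint_{\partial\Delta_e}\log\frac{y_i}{p_i}\,\dd x .
\end{equation}
By (A), only the sheets $i$ and $j$ meet over $\Delta_e$. The product $y_iy_j$ and the other roots are holomorphic and nonzero in $\Delta_e$. So the same integral equals $-I_e$ on the sheet $j$ and zero on the other sheets. The residue theorem and (\ref{inf}) give
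\begin{equation}\label{JI}
J_i-J_i(S^0)=\sum_{e=(j,i)}I_e-\sum_{e=(i,j)}I_e .
\end{equation}

Let $\dot f$ be a tangent vector to $\mathcal B$ at $b_0$. The derivative of $\log y_i$ along it is the rational function $-\dot f/(yf_y)$ taken at $y=p_i(x)$. It vanishes at infinity and has at most simple poles at the points $x_e$. Therefore
\begin{equation}\label{var}
(\log y_i)^{\displaystyle\cdot}=\sum_{e=(i,j)}\frac{\dot I_e}{x-x_e}-\sum_{e=(j,i)}\frac{\dot I_e}{x-x_e}.
\end{equation}
If all $\dot I_e$ vanish, then $\dot f(x,p_i)=0$ for all $i$, and $\dot f=0$ because $\deg_y\dot f<N$. Thus the $s$ forms $\dd I_e$ span the cotangent space of $\mathcal B$ at $b_0$.

Now take a curve $S_m=S_m^0+\varepsilon\sigma_m+\cdots$ in $\mathcal M$ and write $L=L^0+\varepsilon L^1+\cdots$. The entries $(\sigma_m)_{ij}$ with $m\in A_{ij}$ are arbitrary, and all other entries vanish. We have
\[
L^1_{ij}=-z_i\sum_{m\in A_{ij}}(\sigma_m)_{ij}\prod_{l>m}(x-\lambda_{l,i})\prod_{l<m}(x-\lambda_{l,j}).
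\]
Remove the common factor formed by the sites $l\notin A_{ij}$. The remaining $|A_{ij}|$ products are linearly independent. Indeed, let $m$ be the least element of $A_{ij}$. At $x=\lambda_{m,j}$ all products vanish except the first, which is nonzero since $\alpha_{ij}$ and $\alpha_{ji}$ are coprime; then we divide by $x-\lambda_{m,j}$ and repeat. So, up to the common factor, the $L^1_{ij}$ are arbitrary polynomials of degree less than $|A_{ij}|$, independent of each other.

It follows that the $2s$ values $L^1_{ij}(x_e)$, $L^1_{ji}(x_e)$ and the $2\rho$ leading coefficients with $z_i=z_j$ are linear coordinates on the tangent space at $S^0$. These leading coefficients are proportional to $\dd Q_{ij}$. Second order perturbation theory on $\partial\Delta_e$ gives
\[
y_i=L_{ii}+\varepsilon^2\sum_{k\neq i}\frac{L^1_{ik}L^1_{ki}}{p_i-p_k}+O(\varepsilon^3),\qquad
I_e=\varepsilon^2\,\frac{L^1_{ij}L^1_{ji}}{p_i\,(p_i-p_j)'}\bigg|_{x=x_e}+O(\varepsilon^3).
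\]
Comparing lowest order terms, we see that the $I_e$ and the $2\rho$ off-diagonal entries of $Q$ are independent on $\mathcal M$. In particular $\dim\mathcal B=s$, and the $I_e$ are local coordinates at $b_0$.

Next we integrate the flow of $I_e$. For $x\in\partial\Delta_e$ let $P_1(x)$ be the spectral projector of $L(x)$ for the eigenvalue $y_i$. Put $P_{m+1}=\ell_mP_m\ell_m^{-1}$, so that $P_{M+1}=Z^{-1}P_1Z$. From
\[
\dd\log y_i=\tr(P_1L^{-1}\dd L)=-\sum_m\tr(P_m\ell_m^{-1}\dd S_m)
\]
we obtain the equations of motion
\begin{equation}\label{eom}
\dot S_m=K_{m+1}-K_m,\qquad K_m=\frac1{2\pi\ii}\oint_{\partial\Delta_e}P_m\,\dd x .
\end{equation}
Consider the factorization
\[
\exp(tP_m)=(\chi_m^-)^{-1}\chi_m^+ ,\qquad \chi_m^-=1+G_m/x+\cdots,
\]
where $\chi_m^+$ and $\chi_m^-$ are holomorphic and invertible inside and outside $\Delta_e$, respectively. At $S^0$ the left-hand side does not depend on $x$. So near $S^0$ the factorization exists, is unique and depends holomorphically on the data for all $t$ in the segment $[0,2\pi\ii]$.

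Since $\exp(tP_{m+1})\ell_m=\ell_m\exp(tP_m)$, the two matrices $\chi^\pm_{m+1}\ell_m(\chi_m^\pm)^{-1}$ agree on the circle. By Liouville's theorem they equal $x-S_m(t)$, where $S_m(t)=S_m+G_m-G_{m+1}$. As $\chi^-_{M+1}=Z^{-1}\chi_1^-Z$, the projectors at the point $S(t)$ are $P_m(t)=\chi_m^-P_m(\chi_m^-)^{-1}$. Differentiation of the factorization gives
\[
\dot\chi_m^+(\chi_m^+)^{-1}-\dot\chi_m^-(\chi_m^-)^{-1}=P_m(t),
\]
and integration over the circle gives $\dot G_m=-K_m(t)$. Hence $S_m(t)$ solves (\ref{eom}). At $t=2\pi\ii$ we have $\chi_m^\pm=1$. We have proved

\begin{prop}\label{actions}
The space $\mathcal B$ has dimension $s$, and the $I_e$ are local coordinates on it at $b_0$. The functions $h$ and the off-diagonal entries $Q_{ij}$ with $z_i=z_j$ are $n+\rho$ independent functions on $\mathcal M$. The Hamiltonian vector fields $E_e$ of the $I_e$ commute, vanish at $S^0$, and have $2\pi\ii$-periodic flows near $S^0$.
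\end{prop}

We also need the shape of the nearby curves. In $\Delta_e$ the function $\log^2(y_i/y_j)$ is holomorphic, and at $b_0$ it has a double zero. The Weierstrass preparation theorem gives
\begin{equation}\label{neck}
\log y_{i},\ \log y_j=\tfrac12\log(y_iy_j)\pm w_e(x,b)\sqrt{(x-\xi_e(b))^2-\epsilon_e(b)},
\end{equation}
with holomorphic $w_e\neq0$, $\xi_e$ and $\epsilon_e$. Substituting into (\ref{act}), we find that $I_e$ equals $\epsilon_e$ times a unit. If all $I_e\neq0$, the normalized compact curve $C_b$ therefore consists of $N$ spheres joined by $s$ necks according to the graph $\Gamma$. It is connected and has genus $g=s-N+1$.

\section{Abel's reduction of divisors for $GL(N)$ magnetic chain}
In this section only, we work in the setting of \cite{ts20a}: $\rho=0$ and all $S_m$ have simple spectra. Then $s=n=MN(N-1)/2$, and by Section 2 the generic affine spectral curve is smooth.

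\subsection{Reduction of divisors}
Let $a$ be a constant row with exactly $k$ zero entries, $0\leq k\leq N-1$. Put
\[
B_a(x)=\det\bigl(a,\,aL,\ldots,aL^{N-1}\bigr),
\]
where the arguments are the rows of the determinant. If $\Psi$ is a matrix whose columns $\psi_j$ are eigenvectors of $L$, then
\begin{equation}\label{kry}
B_a\det\Psi=\prod_j(a\psi_j)\prod_{i<j}(y_j-y_i).
\end{equation}
At infinity we can take $\Psi=1+O(1/x)$, so $\deg B_a\leq n-k$. Near $S^0$ the same identity gives
\[
B_a=\varepsilon^k\prod_{a_i\neq0}a_i\ \prod_{a_j=0}\Bigl(\sum_{a_i\neq0}\frac{a_iL^1_{ij}}{p_j-p_i}\Bigr)\prod_{i<j}(p_j-p_i)+O(\varepsilon^{k+1}).
\]
By Section 2.2 and partial fractions, the numerators of the $k$ sums are arbitrary independent polynomials of degree less than $M(N-k)$. So the coefficient of $\varepsilon^k$ generically has $n-k$ simple zeros, none of which is a zero of $d$. The same is then true of $B_a$ at a generic point of $\mathcal M$.

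At a simple zero of $B_a$ the rows $a,\ldots,aL^{N-2}$ span an $L$-invariant hyperplane. Its annihilator is the only eigenline with $a\psi=0$. The corresponding points of the curve form the divisor $D_a$ of finite poles of the Baker--Akhiezer function with normalization $a$. Its Mumford coordinates are $(U_a,\,y-V_a)$, where $U_a$ is $B_a$ divided by its leading coefficient and
\begin{equation}\label{mum}
V_a(x)=\frac{\det(a,aL,\ldots,aL^{N-2},vL)}{\det(a,aL,\ldots,aL^{N-2},v)} .
\end{equation}
Here $v$ is any constant row for which the denominator is coprime to $U_a$. Indeed, at a zero of $U_a$ this ratio equals $vL\psi/v\psi$. For a column $c$ we define $B_c$, $D_c$, $U_c$ and $V_c$ by transposition.

\medskip\noindent
\textbf{One round of the reduction algorithm.} Intersect the spectral curve with the auxiliary curve
\[
\phi(x,y)=a\;\mathrm{adj}\bigl(y-L(x)\bigr)\,c=0 .
\]
On the smooth spectral curve the adjugate matrix is a product $\psi\psi^*$ of nonzero right and left eigenvectors. So $\phi$ vanishes exactly at the points of $D_a$ and $D_c$. By (\ref{kry}) and its transpose, Abel's polynomial is
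\[
\prod_j\phi(x,y_j)=\pm B_a(x)B_c(x).
\]
Hence the divisor of $\phi$ is $D_a+D_c$ plus a combination of the points at infinity.

Choose vectors $a^{(0)},\ldots,a^{(N-1)}$, alternately rows and columns, such that $a^{(k)}$ has exactly $k$ zero entries. Let $D_k$ be the corresponding divisors. Each round takes $D_k$ to $D_{k+1}$. For $N=3$ the divisors of \cite{ts20a} correspond to $(0,0,1)$, $(0,1,0)^T$ and $(1,0,0)$ in a generic basis in which $Z$ is lower triangular.

\subsection{Properties of divisors}
For a normalization in general position, the points $(x_i,y_i)$ of the pole divisor satisfy
\begin{equation}\label{can}
\{x_i,x_j\}=\{y_i,y_j\}=0,\qquad \{x_i,y_j\}=\pm y_j\delta_{ij},
\end{equation}
with a sign fixed by conventions \cite{scott,gek,skl95}. Simple zeros of $B_a$ depend holomorphically on $a$ and on the other parameters. So (\ref{can}) holds for every $D_a$ by continuity. For columns it holds with the opposite sign, because transposition reverses the bracket.

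If the $j$-th entry of $a^{(k)}$ vanishes, the flow of $J_j$ preserves $D_k$, since it only rescales the $j$-th basis vector. These $k$ charges are independent and commute with all $x_i,y_i$. Together with (\ref{can}), this shows that the $2n-k$ functions $x_i,y_i,J_j$ are independent. They are algebraic functions of the $2n-k$ functions $x_i,h$, which must therefore be independent too. Thus $D_k$ is a general divisor of degree $n-k\geq g$ on a generic spectral curve. With the Riemann--Roch theorem we obtain

\begin{prop}\label{red}
For every $N$, the $N-1$ rounds of Abel's algorithm give a chain of divisors
\[
D_0\to D_1\to\cdots\to D_{N-1},\qquad \deg D_k=n-k,\qquad \dim|D_k|=N-1-k .
\]
The coefficients of the first Mumford coordinate of $D_k$, together with the $k$ charges $J_j$ that preserve $D_k$, are $n$ independent functions in involution. The same coefficients, together with $h$, are $2n-k$ independent first integrals of these charges.
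\end{prop}

For $k=N-1$ this gives $n+g$ common first integrals of all the Cartan charges. We now turn to the converse.

\section{Superintegrable Hamiltonians for $GL(N)$ magnetic chain}
We return to general orbits and twists satisfying (A) and either (B) or (B$'$). If $g=0$, then by (\ref{JI}) every Hamiltonian is a function of the Cartan charges. So in Sections 4.1 and 4.2 we assume $g\geq1$.

\subsection{Monodromy of the spectral curves}
There is a nonempty Zariski open set $\mathcal B^\circ\subset\mathcal B$ over which the curves $C_b$ form a smooth projective family, each has $N$ points at infinity, and the differentials $(\partial\log y/\partial h_\alpha)\,\dd x$ are regular at all other points. Indeed, these conditions are constructible, and by Section 2 they hold on an open set near $b_0$. Fix $b\in\mathcal B^\circ$ close to $b_0$, with all $I_e\neq0$, and put
\[
\Lambda=H_1(C_b\setminus\{x=\infty\},\mathbb C),\qquad \bar\Lambda=H_1(C_b,\mathbb C).
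\]
The intersection form $\langle\,,\rangle$ on $\Lambda$ is pulled back from $\bar\Lambda$. For $e=(i,j)$ let $\delta_e$ be the lift of $\partial\Delta_e$ to the sheet $i$. In $\bar\Lambda$ these cycles span a Lagrangian subspace $\mathcal A$. The relation $\sum c_e\delta_e=0$ holds in $\bar\Lambda$ if and only if $c$ is a \emph{coboundary}, that is, $c_e=\mu_i-\mu_j$ for all $e=(i,j)$ and some numbers $\mu_i$. Our hypotheses imply that $\Gamma$ has no bridges, so every $\delta_e$ is nonzero in $\bar\Lambda$.

For $\gamma\in\Lambda$ define a germ of a 1-form on $\mathcal B$,
\[
\theta_\gamma=\frac1{2\pi\ii}\sum_\alpha\Bigl(\oint_\gamma\frac{\partial\log y}{\partial h_\alpha}\,\dd x\Bigr)\dd h_\alpha,\qquad \theta_{\delta_e}=\dd I_e .
\]
Continuation along a loop in $\mathcal B^\circ$ with monodromy $\sigma$ takes $\theta_\gamma$ to $\theta_{\sigma\gamma}$. By (\ref{neck}), a loop around $I_e=0$ acts by the Picard--Lefschetz formula $\gamma\mapsto\gamma\pm\langle\gamma,\delta_e\rangle\delta_e$. Also by (\ref{neck}), the integral across the neck $e$ grows at most as $\log|I_e|$. Hence
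\begin{equation}\label{log}
\theta_\gamma=\pm\frac1{2\pi\ii}\sum_e\langle\gamma,\delta_e\rangle\log I_e\;\dd I_e+\mbox{a form holomorphic at }b_0 ,
\end{equation}
because the remainder is single-valued and has at most logarithmic growth.

Let $G\subset GL(\Lambda)$ be the identity component of the Zariski closure of the monodromy group. It contains all the maps
\[
T_\delta^t:\ \gamma\mapsto\gamma+t\langle\gamma,\delta\rangle\delta,\qquad t\in\mathbb C,
\]
with $\delta=\delta_e$, and hence with $\delta$ in the $G$-orbit of any $\delta_e$. We use two results of Deligne on smooth projective families over a smooth connected variety \cite[4.2.6 and 4.1.2]{del}, applied to a finite cover of $\mathcal B^\circ$. First, the monodromy representation on cohomology is completely reducible. Second, the invariant classes form a Hodge substructure. Applied to $C_b\times C_b$, the second result says that the commutant of $G$ is a Hodge substructure of $\mathrm{End}\,\bar\Lambda$.

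By the first result, $\bar\Lambda$ is a direct sum of irreducible $G$-modules. A summand is invariant under $T^t_{\delta_e}$, so it either contains $\delta_e$ or is orthogonal to it. Thus each $\delta_e$ lies in one of the summands. A summand containing no $\delta_e$ would lie in $\mathcal A^\perp=\mathcal A$, hence in the sum of the other summands, which is impossible.

Suppose that $\Gamma$ stays connected after the removal of a vertex $i$. Then the cycles $\delta_e$ at this vertex satisfy exactly one linear relation, and its coefficients are $\pm1$. The projection of this relation to any summand is again a relation. So all these cycles lie in the same summand. Under (B) this holds at every vertex, and there is only one summand.

Under (B$'$) the graph is a star with centre $1$, and the $M$ cycles at a leaf $j$ lie in one summand $W_j$. Suppose that $W_j\neq W_k$ for two leaves. Each summand is spanned by the orbit of a cycle $\delta_e$. So the summands are defined over $\mathbb Q$ and mutually orthogonal. They are pairwise non-isomorphic, since $T^t_{\delta_e}$ acts non-trivially on only one of them. The commutant of $G$ is therefore spanned by the projectors onto the summands. The connected group defining the Hodge structure acts on this algebra by automorphisms, so it fixes its finitely many idempotents. Hence the summands are Hodge substructures.

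Take edges $e_1,e_2$ at the leaf $j$ and $e_3,e_4$ at the leaf $k$. Let $\gamma$ be a cycle that passes once through each of the necks $e_1,e_2$ and through no others. Put
\[
\omega=\frac1{2\pi\ii}\Bigl(\frac{\partial\log y}{\partial I_{e_3}}-\frac{\partial\log y}{\partial I_{e_4}}\Bigr)\dd x .
\]
By (\ref{JI}) this differential has no residues at infinity, so it is holomorphic. Its periods are $1$ on $\delta_{e_3}$, $-1$ on $\delta_{e_4}$ and $0$ on the other $\delta_e$. Its components on the summands other than $W_k$ are holomorphic and have zero periods on $\mathcal A$, so they vanish. The projection of $\gamma$ to $W_k$ is rational and orthogonal to all $\delta_e$, so it lies in $\mathcal A$. Thus $\oint_\gamma\omega$ is a rational number, locally constant in $b$.

Let $b$ tend to $b_0$ along a generic ray in the coordinates $I_e$. By (\ref{var}), $2\pi\ii\,\omega$ tends to $\dd\log\frac{x-x_{e_3}}{x-x_{e_4}}$ on the sheet $1$ and to zero on the sheet $j$. These limits have no poles at $x_{e_1},x_{e_2}$, so the logarithmic terms coming from (\ref{neck}) are $O(|I|\log|I|)$. Therefore $\exp(2\pi\ii\oint_\gamma\omega)$ tends to a cross-ratio of $x_{e_1},\ldots,x_{e_4}$, which must be a root of unity.

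In the coordinate $u=(x-\lambda)/(x-\lambda')$ the nodes at the leaf $j$ are given by $u^M=z_j/z_1$. Choose the four nodes as $u_0,\zeta u_0,\tau u_0,\zeta\tau u_0$, where $\zeta=\exp(2\pi\ii/M)$ and $\tau^M=z_k/z_j$. Up to inversion the cross-ratio is
\[
\frac{(\zeta-\tau)(1-\zeta\tau)}{\zeta(1-\tau)^2},
\]
and it is transcendental by (B$'$). This contradiction completes the proof of

\begin{prop}\label{irr}
The connected group $G$ acts irreducibly on $\bar\Lambda$.
\end{prop}

\subsection{Frequencies}
Let $F$ be a Hamiltonian of the chain. Its frequencies $\nu_e$ are the meromorphic germs at $b_0$ defined by $\dd F=\sum\nu_e\dd I_e$. By (\ref{JI}), $F$ is a function of the Cartan charges, in the sense that $\dd F\wedge\dd J_1\wedge\cdots\wedge\dd J_{N-1}=0$, if and only if all values of $\nu$ are coboundaries.

Suppose that $F$ is not such a function. Choose the base point $b$ so that $\nu$ is regular there and $\sum\nu_e(b)\delta_e\neq0$ in $\bar\Lambda$. The $G$-orbit of a cycle $\delta_e$ is an irreducible variety, and by Proposition \ref{irr} its image spans $\bar\Lambda$. So this orbit contains a cycle $\delta$ with
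\begin{equation}\label{kappa}
\kappa_e=\langle\delta_e,\delta\rangle\neq0\quad\mbox{for all }e,\qquad \sum_e\kappa_e\nu_e(b)\neq0 .
\end{equation}

Assume that $\sum k_e\nu_e\equiv0$ for a constant vector $k\neq0$. Let $\gamma_1,\ldots,\gamma_{s-1}\in\Lambda$ be the cycles $\sum c_e\delta_e$, where $c$ runs through a basis of solutions of $\sum k_ec_e=0$. The assumption means that the equation
\begin{equation}\label{wedge}
\dd F\wedge\theta_{\sigma\gamma_1}\wedge\cdots\wedge\theta_{\sigma\gamma_{s-1}}=0
\end{equation}
holds for $\sigma=1$. Since $\dd F$ is single-valued, analytic continuation gives (\ref{wedge}) for every $\sigma$ in the monodromy group. The equation is polynomial in $\sigma$, so it holds on $G$. In particular it holds for $\sigma=T^t_\delta$.

Put $\Omega=\theta_{\gamma_1}\wedge\cdots\wedge\theta_{\gamma_{s-1}}$ and $\eta=\sum\kappa_e\,\partial/\partial I_e$, so that $\langle\gamma_l,\delta\rangle=\theta_{\gamma_l}(\eta)$. Contracting $\dd F\wedge\Omega=0$ with $\eta$ gives $\dd F\wedge\iota_\eta\Omega=\eta(F)\,\Omega$. The coefficient of $t$ in (\ref{wedge}) is therefore
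\[
\dd F\wedge\theta_\delta\wedge\iota_\eta\Omega=-\eta(F)\,\theta_\delta\wedge\Omega .
\]
By (\ref{kappa}), $\eta(F)\neq0$, so $\theta_\delta\wedge\Omega=0$. This says that $\theta_\delta$ annihilates the vector field $\sum k_e\,\partial/\partial I_e$. By (\ref{log}), the function $\sum k_e\kappa_e\log I_e$ is then holomorphic at $b_0$. Hence $k_e\kappa_e=0$ for all $e$, and $k=0$, a contradiction. We have proved

\begin{prop}\label{freq}
If a Hamiltonian of the chain is not a function of the Cartan charges, its $s$ frequencies are linearly independent over $\mathbb C$.
\end{prop}

\subsection{The number of first integrals}
Let $F$ be any Hamiltonian of the chain. Let $Y\subset\mathbb Q^s$ be the smallest rational subspace whose complexification contains all values of $\nu$. Its dimension $r$ is the dimension of the span of the functions $\nu_e$ over $\mathbb Q$.

By Proposition \ref{actions}, the fields $E_e$ generate a holomorphic action of a compact torus near its fixed point $S^0$. Averaging over the torus gives coordinates $w_1,\ldots,w_{2n}$ in which this action is linear and diagonal. Each Laurent monomial in $w$ then has a weight $k\in\mathbb Z^s$, and $E_e$ multiplies it by $k_e$.

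Embed the meromorphic germs at $S^0$ in the field $\mathbb C((w_1))\cdots((w_{2n}))$ of iterated Laurent series. The $E_e$ act on this field termwise. Every series $\Phi$ splits uniquely into subseries $\Phi_k$ of weight $k$, and the $\nu_e$ have weight zero. So the equation $\{F,\Phi\}=\sum\nu_eE_e\Phi=0$ is equivalent to
\[
\Bigl(\sum_ek_e\nu_e\Bigr)\Phi_k=0\qquad\mbox{for all }k .
\]
Thus a first integral contains only weights orthogonal to $Y$. It is annihilated by the fields $\sum c_eE_e$ with $c\in Y$, which span an $r$-dimensional space at a generic point. Hence $F$ has at most $2n-r$ independent meromorphic first integrals.

If $F$ is not a function of the Cartan charges, then $r=s$ by Proposition \ref{freq}. The bound is $2n-s=n+\rho$, and it is attained by $h$ and $Q$ according to Proposition \ref{actions}.

Let now $F=F(J_1,\ldots,J_{N-1})$. Since $\Gamma$ is connected, (\ref{JI}) shows that the $\nu_e$ and the $\partial F/\partial J_i$ have the same span over $\mathbb Q$. The flow of $J_i$ conjugates all $S_m$ by $\exp(-t\Pi_i)$, where $\Pi_i$ is the spectral projector of the corresponding block of $Q$. These flows preserve $Q$. They define an algebraic action of the torus $T=(\mathbb C^*)^N/\mathbb C^*$ on an irreducible finite cover $\tilde{\mathcal M}$ of a Zariski open part of $\mathcal M$, on which the $J_i$ are single-valued.

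The fields $\sum c_eE_e$ with $c\in Y$ generate a subtorus $T_F\subset T$ whose generic orbits have dimension $r$. The vector field of $F$ is tangent to these orbits. By Rosenlicht's theorem \cite{ros}, the number of independent rational invariants of an algebraic group equals the codimension of a generic orbit. So $F$ has $2n-r$ independent rational integrals on $\tilde{\mathcal M}$. The vector field of $F$ is defined on $\mathcal M$ itself. Therefore the coefficients of the minimal polynomials of these integrals over $\mathbb C(\mathcal M)$ are integrals too, and $2n-r$ of them are independent.

If $\rho=0$, the torus $T$ acts on $\mathcal M$ by diagonal conjugation. A rational invariant of $T_F$ is a ratio of two polynomials of the same weight, because its ideal of denominators contains a weight vector. The entries $(S_1)_{ij}$, $i\neq j$, are nonzero functions whose weights are all the roots of $gl(N)$. Multiplying both polynomials by a suitable monomial in these entries makes them invariant. So in this case polynomial integrals suffice. This proves our main result.

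\begin{prop}\label{main}
Assume {\rm(A)} and either {\rm(B)} or {\rm(B$'$)}. Let $F$ be a function on $\mathcal B$ with a single-valued meromorphic differential. Consider its first integrals that are meromorphic on $\mathcal M$, or only in a neighbourhood of $S^0$.
\begin{enumerate}
\item If $F$ is not a function of the Cartan charges, then every first integral is functionally dependent on $h$ and $Q$. The number of independent integrals is exactly $n+\rho$.
\item If $F=F(J_1,\ldots,J_{N-1})$, this number is exactly $2n-r$, where
\[
r=\dim_{\mathbb Q}\,\mathrm{span}_{\mathbb Q}\Bigl(\frac{\partial F}{\partial J_1},\ldots,\frac{\partial F}{\partial J_{N-1}}\Bigr).
\]
The integrals can be chosen rational on $\mathcal M$, and polynomial if $\rho=0$.
\end{enumerate}
In particular, if $Z$ has distinct eigenvalues and $g\geq1$, then $F$ is superintegrable if and only if it is a function of the Cartan charges.
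\end{prop}

For $\rho=0$ every value $1\leq r\leq N-1$ occurs, for instance for $F=J_1^2+\cdots+J_r^2$. The $n+g$ integrals of Proposition \ref{red} form a complete set exactly when $r=N-1$. Each single charge $J_i$ is maximally superintegrable, with $2n-1$ polynomial integrals.

\subsection{The Heisenberg chain}
Let $S_m=\lambda'+(\lambda-\lambda')\pi_m$, where the $\pi_m$ are projectors of rank one. For $N=2$ conditions (A) and (B) hold for every $Z$ and $M\geq2$. For $N\geq3$ we assume (B$'$), which implies (A) because the nodes are given by $u^M=z_j/z_1$. Up to constant factors, $L(\lambda')=Z\pi_M\cdots\pi_1$ and $\mathrm{adj}\,L(\lambda)=\pi_1\cdots\pi_MZ^{-1}$. Hence
\[
F=\sum_{m=1}^M\log\tr(\pi_m\pi_{m+1})=\log t_1(\lambda')+\log t_{N-1}(\lambda)+\mathrm{const},\qquad \pi_{M+1}=Z^{-1}\pi_1Z,
\]
is a Hamiltonian of the chain. For $N=2$ it is the integrable Heisenberg chain of \cite{ish,ft}.

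Near $b_0$ we have $F=\log(y_1/p_1)(\lambda')-\log(y_1/p_1)(\lambda)+\mathrm{const}$. By (\ref{var}),
\[
\nu_e(b_0)=\frac{u_e+u_e^{-1}-2}{\lambda-\lambda'},\qquad u_e=\frac{x_e-\lambda}{x_e-\lambda'} .
\]
A coboundary takes equal values on parallel edges, whereas $u+u^{-1}$ takes each value at most twice. So $F$ is not a function of the Cartan charges once $\Gamma$ has three parallel edges. This is the case for $M\geq3$ if the $z_i$ are distinct, and for $M\geq4$ in the periodic chain with $N=2$. Then all meromorphic integrals of $F$ depend on $h$ and $Q$. For unitary $Z$ and Hermitian $\pi_m$ the same holds for real-analytic integrals on $(\mathbb{CP}^{N-1})^M$, since they extend holomorphically to a neighbourhood of $S^0$.

\section{Conclusion}
Abel's reduction for the $GL(N)$ magnetic chain takes $N-1$ explicit rounds and gives $n+g$ common integrals of the $N-1$ Cartan charges. For a twist with distinct eigenvalues, the functions of these charges are the only superintegrable Hamiltonians of the chain. For a twist with repeated eigenvalues, the other Hamiltonians acquire the components of the total spin as integrals, and nothing else.

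The proof needs a nodal spectral curve at a diagonal equilibrium. It does not cover the special parameters for which our conditions fail, such as the periodic homogeneous chain of rank one projectors with $N\geq3$. Non-diagonalizable twists and orbits are also left open.

\section{Data Availability Statement}
No data were generated or analysed in this work.

\end{document}
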